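\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1: \ }}%
{\hfill$\square$\par\medskip}

\newcommand{\field}{{\bf k}}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\coker}{coker}

\title{Multiplicity bounds via symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Herzog--Huneke--Srinivasan multiplicity bounds,
together with the case of equality, for all homogeneous ideals over any field.
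It covers at once every class of face rings treated by Novik and Swartz, and it
does not use the Boij--S\"oderberg decomposition. The idea is to replace the
variables by elementary symmetric polynomials. The two products of shifts then
count a spanning set and an independent set of monomials. The theorem of Novik
and Swartz relating minimal shifts to Cohen-Macaulay connectivity is also
derived directly from Hochster's formula.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give simple proofs of the main results of Novik
and Swartz \cite{NS} on the multiplicity of face rings.

Let $\field$ be any field, let $S=\field[x_1,\ldots,x_n]$, and let $I$ be a
proper homogeneous ideal of codimension $c\geq 1$. Write
$\bigoplus_j S(-j)^{\beta_{i,j}}$ for the $i$-th module in the minimal free
resolution of $S/I$. The least and the greatest $j$ with $\beta_{i,j}\neq0$ are
the {\bf minimal shift} $m_i$ and the {\bf maximal shift} $M_i$. The resolution
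is {\bf pure} if these agree for each $i$. We denote the multiplicity by
$e(S/I)$ and abbreviate Cohen-Macaulay to CM.

\begin{theorem}\label{mult}
Every such ideal satisfies
$$ c!\,e(S/I)\leq M_1\cdots M_c, $$
and, when $S/I$ is CM,
$$ c!\,e(S/I)\geq m_1\cdots m_c. $$
In either statement, equality holds if and only if $S/I$ is CM with a pure
resolution.
\end{theorem}

The formula in the pure case is due to Huneke and Miller \cite{HM}. The bounds
were conjectured by Herzog, Huneke, and Srinivasan \cite{HS}, and the statement
on equality in \cite{HZ,MNR}. Novik and Swartz considered the {\bf face ring}
$\field[\Delta]=S/I_\Delta$ of a $(d-1)$-dimensional simplicial complex $\Delta$
on $[n]=\{1,\ldots,n\}$. Here $I_\Delta$ is generated by the monomials of the
non-faces, $c=n-d$, and the multiplicity counts the $(d-1)$-dimensional faces.
They obtained
\begin{itemize}
\item both bounds for matroid complexes, for complexes of dimension at most two,
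and for Gorenstein complexes of dimension at most four;
\item the lower bound for $d$-CM complexes, and for $2$-CM complexes whose graph
is at most $(n-d+1)$-connected;
\item the statement on equality in all these cases, apart from the upper bound
in dimension two.
\end{itemize}
All their lower bounds concern CM complexes, so each of these results is an
instance of Theorem~\ref{mult}. Their proofs go class by class and draw on the
quasi-pure case \cite{HS,HZ}, the Upper Bound Theorem, Tur\'an's theorem, and the
Dehn-Sommerville relations. Goff \cite{Goff} later settled the upper bound in
dimension three.

Theorem~\ref{mult} itself was proved by Eisenbud and Schreyer \cite{ES} for CM
rings, following a program of Boij and S\"oderberg \cite{BS1}, and by Boij and
S\"oderberg \cite{BS2} in general. One builds a fan out of pure Betti tables,
classifies its boundary facets, and shows that their equations are nonnegative on
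minimal resolutions. This writes every Betti table as a positive combination of
pure tables, whose multiplicities are then compared. Eisenbud and Erman
\cite{EE} gave a more conceptual route to the same decomposition. We know of no
earlier proof of Theorem~\ref{mult}, even for all face rings, that avoids it.

The proof below is a dimension count instead. Extending the field and changing
coordinates linearly affect nothing in Theorem~\ref{mult}, so we may assume that
$x_{c+1},\ldots,x_n$ is a system of parameters for $S/I$. Let $\sigma_r$ be the
$r$-th elementary symmetric polynomial in $P=\field[t_1,\ldots,t_c]$, and put
$$ B=P\big/\big\langle f(\sigma_1,\ldots,\sigma_c,0,\ldots,0)\,:\,f\in I\big\rangle. $$
Standard facts give $\dim_\field B\geq c!\,e(S/I)$, with equality exactly when
$S/I$ is CM (Lemma~\ref{standard}). Both bounds therefore follow from the next
result, in which $t^u$ stands for $t_1^{u_1}\cdots t_c^{u_c}$.

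\begin{theorem}\label{monomials}
The monomials $t^u$ with $0\leq u_r<M_r$ for all $r$ span $B$. If $S/I$ is CM,
then those with $0\leq u_r<m_r$ for all $r$ are linearly independent in $B$.
\end{theorem}

For $I=\langle x_1,\ldots,x_c\rangle$ we have $m_r=M_r=r$, and this is Artin's
basis of $P/\langle\sigma_1,\ldots,\sigma_c\rangle$ \cite{Artin}. The proof uses
one explicit complex of Laurent polynomials and long exact sequences. That
complex is an elementary form of a construction of Eisenbud and Schreyer;
Remark~\ref{credit} explains what is borrowed.

The central structural theorem of \cite{NS} concerns the following invariants.
We write $\Delta_W$ for the subcomplex induced on $W\subseteq[n]$, and
$\Skel_j(\Delta)$ for the subcomplex of faces of dimension at most $j$.

\begin{definition}
A complex $\Gamma$ on $[n]$ is {\bf $q$-CM} if $\Gamma_W$ is CM of dimension
$\dim\Gamma$ whenever $|W|>n-q$. The {\bf CM-connectivity sequence}
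$(q_0,\ldots,q_{d-1})$ of a $(d-1)$-dimensional CM complex $\Delta$ records, for
each $j$, the largest $q$ such that $\Skel_j(\Delta)$ is $q$-CM.
\end{definition}

\begin{theorem}\label{skips}{\rm \cite[Theorem 1.3]{NS}}
If $\Delta$ is a $(d-1)$-dimensional CM complex on $[n]$, then the minimal shifts
of $\field[\Delta]$ satisfy
$$ [n]-\{m_1,\ldots,m_{n-d}\}=\{n-q_j+1\,:\,0\leq j\leq d-1\}. $$
Consequently,
$$ \frac{m_1\cdots m_{n-d}}{(n-d)!}=\prod_{j=0}^{d-1}\frac{n-j}{n-q_j+1}. $$
\end{theorem}

The original proof is an induction with two cases. It needs Fl{\o}ystad's theorem
\cite{Fl} that the $q_j$ strictly decrease. We give a single chain of
equivalences, from which that monotonicity follows as well.

Section 2 contains the proof of Theorem~\ref{monomials}, and hence of the two
bounds. Section 3 deals with equality. Section 4 proves Theorem~\ref{skips},
which is not used in the other two.

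\section{Upper and lower bounds}

Here we prove Theorem~\ref{monomials}. Let
$A=S/\langle x_{c+1},\ldots,x_n\rangle=\field[x_1,\ldots,x_c]$, and let $J$ be the
image of $I$ in $A$. Tensoring the minimal resolution of $S/I$ with $A$ gives a
complex $F$ with $F_0=A$, $F_i=\bigoplus_jA(-j)^{\beta_{i,j}}$, and $H_0(F)=A/J$.
Regard $P$ as an $A$-module through $x_r\mapsto\sigma_r$, so that
$$ B=(A/J)\otimes_AP=H_0(F\otimes_AP). $$
The first lemma collects the standard commutative algebra that we need; see
\cite{BH} for background, and \cite[Lemma 2.1]{Goff} for Part 1.

\begin{lemma}\label{standard}
In this setting the following hold.
\begin{enumerate}
\item $0<m_1<\cdots<m_c$ and $0<M_1<\cdots<M_c$.
\item $\dim_\field B\geq c!\,e(S/I)$, with equality if and only if $S/I$ is CM.
\item If one of $x_1,\ldots,x_c$ acts bijectively on an $A$-module $N$, then
$F\otimes_AN$ is exact.
\item If $S/I$ is CM, then $F_i=0$ for $i>c$, and $H_1(F\otimes_AP)=0$.
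\end{enumerate}
\end{lemma}

\begin{pf}
1. Put $m_0=M_0=0$. In a minimal resolution every basis element has nonzero
image, and the nonzero matrix entries have positive degree. Hence $m_i>m_{i-1}$.
If $M_i\leq M_{i-1}$, then the functional dual to a basis element of degree
$M_{i-1}$ in step $i-1$ is a cocycle. It takes the value 1, so it is not a
coboundary. Thus $\Ext_S^{i-1}(S/I,S)\neq0$, which forces $i>c$ because $I$ has
grade $c$.

2. As a module over $\field[x_{c+1},\ldots,x_n]$, the ring $S/I$ has rank
$e(S/I)$ and has $\dim_\field A/J$ minimal generators. So
$\dim_\field A/J\geq e(S/I)$, with equality exactly when this module is free,
that is, when $S/I$ is CM. Since $P$ is free of rank $c!$ over the symmetric
polynomials, $\dim_\field B=c!\dim_\field A/J$.

3. The modules $H_i(F)=\Tor_i^S(S/I,A)$ are annihilated by $J$, which contains a
power of each $x_r$. Hence $F[x_r^{-1}]$ is a bounded exact complex of free
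$A[x_r^{-1}]$-modules. It splits, and so stays exact when tensored with any
$A[x_r^{-1}]$-module.

4. The resolution has length $c$ by the Auslander-Buchsbaum formula. The
parameters form a regular sequence on $S/I$, so $H_1(F)=0$, and $P$ is free
over $A$.
\end{pf}

Now fix positive integers $a_1\leq\cdots\leq a_c$. Let $V_a\subset P$ be spanned
by the monomials $t^u$ with $u_r<a_r$ for all $r$, and let $\rho_a:V_a\to B$ be
the natural map. To study $\rho_a$, define for each integer $j$ a tensor product
over $\field$ of two-term complexes, each placed in positions 0 and 1:
\begin{equation}\label{C}
C_{-j}=\bigotimes_{r=1}^c\Big[\,\field[t_r]\longrightarrow
\field[t_r,t_r^{-1}]\big/\Span\{t_r^{v}:v<a_r-j\}\,\Big].
\end{equation}
The arrows are induced by inclusion. Multiplication by $1$ and by $t_r$ are both
chain maps from the $r$-th factor of $C_{-j}$ to the $r$-th factor of $C_{-j+1}$.
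Each of $\sigma_1,\ldots,\sigma_c$ is a sum of squarefree monomials, so they give
commuting chain maps $C_{-j}\to C_{-j+1}$. Letting $x_r$ act as $\sigma_r$, we
make $C=\bigoplus_jC_{-j}$ a complex $C^0\to\cdots\to C^c$ of graded $A$-modules.
Every graded component of $C^0$ is a copy of $P$.

\begin{lemma}\label{complex}
The complex $C$ has the following properties.
\begin{enumerate}
\item If $j\in\{a_1,\ldots,a_c\}$, then $C_{-j}$ is exact. Otherwise its
cohomology is nonzero in exactly one position, namely $p(j)=|\{r:a_r<j\}|$. For
$j=0$ this cohomology is $V_a$, in position $0$.
\item For $1\leq p\leq c$, the variable $x_p$ acts bijectively on $C^p$.
\end{enumerate}
\end{lemma}

\begin{pf}
1. The kernel of the $r$-th arrow in (\ref{C}) has basis
$\{t_r^v:0\leq v<a_r-j\}$, and its cokernel has basis $\{t_r^v:a_r-j\leq v<0\}$.
Over a field, the cohomology of a tensor product is the tensor product of the
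cohomologies.

2. The module $C^p$ has one summand $C^U$ for each $p$-subset $U\subseteq[c]$.
A basis of $C^U_{-j}$ consists of the $t^u$ with $u_r\geq a_r-j$ for $r\in U$ and
$u_r\geq0$ for $r\notin U$. With $t_U=\prod_{r\in U}t_r$, write
$$ \sigma_p=t_U(1+\nu),\qquad \nu=\sum_{|U'|=p,\ U'\neq U}t_{U'}/t_U. $$
Every term of $\nu$ lowers at least one exponent indexed by $U$ and raises none of
them. Thus $\nu$ acts on $C^U_{-j}$, and each element is killed by a power of
$\nu$. It follows that $1+\nu$ is invertible there. Finally, $t_U$ carries the
basis of $C^U_{-j}$ bijectively to that of $C^U_{-j+1}$.
\end{pf}

Let $T$ be the part of internal degree zero of the total complex $F\otimes_AC$,
with $F_i\otimes C^p$ in homological degree $i-p$. By Lemmas \ref{standard}(3)
and \ref{complex}(2), the rows $F\otimes_AC^p$ with $1\leq p\leq c$ are exact.
Projection onto the row $p=0$ therefore gives $H_*(T)\cong H_*(F\otimes_AP)$.

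The column $F_0=A$ contributes a subcomplex $C_0$ of $T$, whose only homology is
$V_a$ in degree 0. Put $Q=T/C_0$. The long exact sequence of this pair reads
\begin{equation}\label{les}
H_1(F\otimes_AP)\longrightarrow H_1(Q)\longrightarrow V_a
\stackrel{\rho_a}{\longrightarrow}B\longrightarrow H_0(Q)\longrightarrow0.
\end{equation}
Let $Q^{(i)}\subseteq Q$ be the subcomplex coming from $F_1,\ldots,F_i$, with
$Q^{(0)}=0$, and call $L_i=Q^{(i)}/Q^{(i-1)}$ the {\bf $i$-th layer}. There are
finitely many nonzero layers. By long exact sequences, a complex built from
consecutive layers has $H_q=0$ as soon as each of these layers does.

\begin{lemma}\label{layers}
For $i\geq1$, we have $H_q(L_i)\neq0$ if and only if $q=i-p(j)$ for some
$j\notin\{a_1,\ldots,a_c\}$ with $\beta_{i,j}\neq0$. In particular:
\begin{enumerate}
\item If $i>c$, or if $i\leq c$ and $M_i\leq a_i$, then $H_q(L_i)=0$ for all
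$q\leq0$.
\item If $i\leq c$ and $m_i\geq a_i$, then $H_q(L_i)=0$ for all $q\geq1$.
\end{enumerate}
\end{lemma}

\begin{pf}
The layer $L_i$ is $\bigoplus_j(C_{-j})^{\oplus\beta_{i,j}}$, with position $p$
moved to degree $i-p$. So the first assertion is Lemma~\ref{complex}(1). For the
rest, note that $p(j)\leq c$ always, that $j<a_i$ implies $p(j)<i$, and that
$j>a_i$ implies $p(j)\geq i$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{monomials}]
By Lemma~\ref{standard}(1), both $M=(M_1,\ldots,M_c)$ and $m=(m_1,\ldots,m_c)$
are allowed choices of $a$. For $a=M$, Lemma~\ref{layers}(1) applies to every
layer. Hence $H_0(Q)=0$, and $\rho_M$ is surjective by (\ref{les}). If $S/I$ is
CM and $a=m$, there are only $c$ layers, and Lemma~\ref{layers}(2) applies to all
of them. Hence $H_1(Q)=0$, and $\rho_m$ is injective.
\end{pf}

Together with Lemma~\ref{standard}(2), this proves both bounds of
Theorem~\ref{mult}.

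\begin{example}{\rm
For $I=\langle x_1,x_2^2\rangle$ we have $m=(1,3)$, $M=(2,3)$, and
$B\cong\field[t_2]/\langle t_2^4\rangle$ with $t_1=-t_2$. The monomials
$1,t_2,t_2^2$ are independent, and together with their multiples by $t_1$ they
span. The bounds read $3\leq 2!\cdot2\leq6$.}
\end{example}

\begin{remark}{\rm
We have in fact shown that $c!\dim_\field A/J\leq M_1\cdots M_c$ for every linear
system of parameters. For rings that are not CM this is stronger than the bound
on $e(S/I)$, and it can be sharp. The face ring of two disjoint edges has $e=2$,
$M=(2,3)$, and $\dim_\field A/J=3$.}
\end{remark}

\begin{remark}\label{credit}{\rm
The complex $C_{-j}$ computes the cohomology of the line bundle
$\mathcal{O}(a_1-1-j,\ldots,a_c-1-j)$ on $(\mathbb{P}^1)^c$, and the $\sigma_r$
define the quotient map $(\mathbb{P}^1)^c\to\mathbb{P}^c$. Pushing such line
bundles forward is how Eisenbud and Schreyer \cite{ES} construct supernatural
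bundles. The idea of tensoring a resolution with a complex that computes their
cohomology is also theirs, and \cite{EE} extends it to free complexes with
homology. Using complexes that are exact only off a small set goes back at least
to \cite{GLP}. In \cite{ES,EE} the double complex supplies linear inequalities
that describe a cone of Betti tables. The difference here is that $F$ is placed
on $\mathbb{P}^c$, where $A/J$ is supported at a point, rather than on
$\mathbb{P}^{c-1}$, where it vanishes. The double complex then computes $B$
itself. No result of these papers is used above.}
\end{remark}

\section{The case of equality}

To finish the proof of Theorem~\ref{mult}, we move one entry of $a$ by one and
look at the layers again.

\begin{proposition}\label{strict}
If $S/I$ is CM and its resolution is not pure, then $\rho_M$ is not injective and
$\rho_m$ is not surjective.
\end{proposition}

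\begin{pf}
By Lemma~\ref{standard}(4) and (\ref{les}), there are $c$ layers,
$\ker\rho_a\cong H_1(Q)$, and $\coker\rho_a\cong H_0(Q)$. By Lemma~\ref{layers},
the layer $L_r$ is exact whenever $m_r=M_r=a_r$. Both sequences $a$ chosen below
are positive and nondecreasing, by Lemma~\ref{standard}(1) and $m_i<M_i$.

Take the least $i$ with $m_i<M_i$, and obtain $a$ from $m$ by adding 1 to the
$i$-th entry. The layers before $L_i$ are exact. The shift $j=m_i$ is not an
entry of $a$ and has $p(j)=i-1$, so $H_1(Q^{(i)})\cong H_1(L_i)\neq0$. This group
injects into $H_1(Q)$, since $H_2(Q/Q^{(i)})=0$ by Lemma~\ref{layers}(2). Thus
$\rho_a$ is not injective. As $V_a\subseteq V_M$, neither is $\rho_M$.

Next take the greatest $i$ with $m_i<M_i$, and obtain $a$ from $M$ by subtracting
1 from the $i$-th entry. The layers after $L_i$ are exact. The shift $j=M_i$ is
not an entry of $a$ and has $p(j)=i$, so $H_0(Q/Q^{(i-1)})\cong H_0(L_i)\neq0$.
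This group is a quotient of $H_0(Q)$, since $H_{-1}(Q^{(i-1)})=0$ by
Lemma~\ref{layers}(1). Thus $\rho_a$ is not surjective. As $V_m\subseteq V_a$,
neither is $\rho_m$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{mult}]
Only equality remains. If the upper bound is attained, then both inequalities in
$$ c!\,e(S/I)\leq\dim_\field B\leq\dim_\field V_M $$
are equalities. So $S/I$ is CM by Lemma~\ref{standard}(2), and $\rho_M$ is
bijective. If $S/I$ is CM and the lower bound is attained, then $\rho_m$ is
bijective. In both cases Proposition~\ref{strict} shows that the resolution is
pure. Conversely, for a CM ring with a pure resolution the two bounds coincide.
\end{pf}

\section{Minimal shifts and the connectivity sequence}

This section is devoted to Theorem~\ref{skips}. Besides the Auslander-Buchsbaum
formula we need only Hochster's formula \cite[Theorem II.4.8]{St}: the Betti
numbers of the face ring of any complex $\Gamma$, over the polynomial ring on its
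vertices, are
$$ \beta_{i,v}=\sum_{|U|=v}\dim_\field\tilde H_{v-i-1}(\Gamma_U;\field). $$
Combining the two formulas to recognize $q$-CM complexes is standard; compare
\cite[Theorem 3.1]{NS}, \cite{Fl}, and \cite[Section 2]{Ya}. The saving comes
from testing just one step of the resolution, so that just one minimal shift
enters.

\begin{pf}[Proof of Theorem \ref{skips}]
Since $\Delta$ is CM, its resolution has length $n-d$; put $m_i=\infty$ for
$i>n-d$. The shifts $m_1<\cdots<m_{n-d}$ lie in $[n]$ by Hochster's formula. Let
$s_0<\cdots<s_{d-1}$ be the other elements of $[n]$. Fix $0\leq j\leq d-1$ and
let $\Gamma=\Skel_j(\Delta)$. Call $w\in\{0,\ldots,n\}$ {\bf good} if $\Gamma_W$
is CM of dimension $j$ for all $W$ of size $w$. We claim that $w$ is good if and
only if $w\geq s_j$.

Both conditions fail for $w\leq j$, so assume that $i=w-j\geq1$. For $|W|=w$, the
ring $\field[\Gamma_W]$ has dimension at most $j+1$. Hence it is CM of dimension
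$j+1$ exactly when its depth is at least $j+1$. By the Auslander-Buchsbaum
formula, this means that the $i$-th module of its minimal resolution is zero.
Therefore
\begin{align*}
w\text{ is good}
&\iff \tilde H_{|U|-i-1}(\Gamma_U;\field)=0\text{ whenever }|U|\leq w\\
&\iff \tilde H_{|U|-i-1}(\Delta_U;\field)=0\text{ whenever }|U|\leq w\\
&\iff m_i>w\\
&\iff [w]\text{ contains at most }w-j-1\text{ minimal shifts}\\
&\iff s_j\leq w.
\end{align*}
The first and third steps use Hochster's formula. The second holds because
$|U|-i-1<j$, and passing to the $j$-skeleton preserves homology below dimension
$j$. This proves the claim.

By definition, $\Gamma$ is $q$-CM if and only if all sizes $w>n-q$ are good. Thus
$q_j=n-s_j+1$. The product formula follows from
$m_1\cdots m_{n-d}\,s_0\cdots s_{d-1}=n!$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Artin} E. Artin, {\em Galois Theory}, 2nd ed., Notre Dame Mathematical
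Lectures 2, 1944.

\bibitem{BS1} M. Boij and J. S\"oderberg, Graded Betti numbers of Cohen-Macaulay
modules and the multiplicity conjecture, J. Lond. Math. Soc. (2) 78 (2008),
85--106.

\bibitem{BS2} M. Boij and J. S\"oderberg, Betti numbers of graded modules and the
multiplicity conjecture in the non-Cohen-Macaulay case, Algebra Number Theory 6
(2012), 437--454.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen-Macaulay Rings}, revised ed.,
Cambridge University Press, 1998.

\bibitem{EE} D. Eisenbud and D. Erman, Categorified duality in Boij--S\"oderberg
theory and invariants of free complexes, J. Eur. Math. Soc. 19 (2017),
2657--2695.

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and
cohomology of vector bundles, J. Amer. Math. Soc. 22 (2009), 859--888.

\bibitem{Fl} G. Fl{\o}ystad, Cohen-Macaulay cell complexes, in {\em Algebraic and
Geometric Combinatorics}, Contemp. Math. 423, Amer. Math. Soc., 2007, 205--220.

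\bibitem{Goff} M. Goff, On the multiplicity conjecture for non-Cohen-Macaulay
simplicial complexes, arXiv:0802.1282.

\bibitem{GLP} L. Gruson, R. Lazarsfeld, and C. Peskine, On a theorem of
Castelnuovo, and the equations defining space curves, Invent. Math. 72 (1983),
491--506.

\bibitem{HS} J. Herzog and H. Srinivasan, Bounds for multiplicities, Trans. Amer.
Math. Soc. 350 (1998), 2879--2902.

\bibitem{HZ} J. Herzog and X. Zheng, Notes on the multiplicity conjecture,
Collect. Math. 57 (2006), 211--226.

\bibitem{HM} C. Huneke and M. Miller, A note on the multiplicity of
Cohen-Macaulay algebras with pure resolutions, Canad. J. Math. 37 (1985),
1149--1162.

\bibitem{MNR} J. Migliore, U. Nagel, and T. R\"omer, Extensions of the
multiplicity conjecture, Trans. Amer. Math. Soc. 360 (2008), 2965--2985.

\bibitem{NS} I. Novik and E. Swartz, Face ring multiplicity via CM-connectivity
sequences, arXiv:math/0606246.

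\bibitem{St} R. Stanley, {\em Combinatorics and Commutative Algebra}, 2nd ed.,
Birkh\"auser, 1996.

\bibitem{Ya} K. Yanagawa, Higher Cohen-Macaulay property of squarefree modules
and simplicial posets, arXiv:1001.3601.

\end{thebibliography}
\end{document}
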